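# The group structure of multiparameter $\mathcal C$-Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the non-degenerate $\mathcal C$-Markov processes with $N\ge2$ parameters. No algebraic structure is assumed on the state space, yet the Markov property creates one. A process which is continuous in probability and has positive densities is $\mathcal C$-Markov if and only if it is a pointwise recoding of a group-valued Ornstein–Uhlenbeck sheet. The groups are abelian when $N\ge3$. For $\mathcal C$-Feller processes no density is needed, and the state space itself is a locally compact group. In particular, a manifold carrying such a process is a Lie group, and a continuous real-valued one has independent Gaussian increments after a change of scale. We also show that the transition operators of a multiparameter Markov process in the sense of Khoshnevisan do not determine its law.

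## 1. Introduction

One-parameter Markov processes exist on every state space, and their coefficients can be chosen almost freely. Cairoli [4] proposed a two-parameter analogue, the *$*$-Markov* property, in which the value at the upper corner of a rectangle is predicted from the three other corners. Transition functions and diffusions were developed in this setting by Korezlioglu, Lefort and Mazziotto [10] and Nualart [13], among others. Balança [2] extended the notion to any number of parameters, and to set-indexed processes, under the name *$\mathcal C$-Markov*. He showed that such processes can be constructed from the solutions of a single Chapman–Kolmogorov equation.

This leaves open the question of which solutions exist. Apart from products, the examples in [2] are processes with independent increments and Ornstein–Uhlenbeck processes. The structure theorems known to us assume the algebra from the start. Nualart and Sanz [15] and Carnal and Walsh [5] treat Gaussian processes, while the Markovian holonomy fields of Lévy [11] and Gabriel [7] take values in a given compact group. There are also signs that non-linearity is an obstacle. For certain stochastic partial differential equations, the Markov field property holds only in the linear case [14]. The recent Markov property for non-linear Itô sheets in [1] includes two whole boundary profiles in the state.

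We answer the question without any algebraic or differential assumption.

**Notation.** Throughout, $N\geq 2$ and $T=(0,\infty)^N$ carries the coordinatewise order. Processes indexed by $\mathbf R_+^N$ are covered by restriction. We write $u<v$ when $u\le v$ and $u\neq v$. Such a pair is *aligned* if $u$ and $v$ have a common coordinate. It is an *edge of direction $i$* if they differ only in coordinate $i$. All $\sigma$-fields are complete, and $\mathcal F^i_a=\sigma(X_t:t_i\le a)$.

An *increment* is a set $C=[0,v]\setminus B$, where $B=\bigcup_{l=1}^k[0,u^l]$ and $u^l\le v$ in $T$. Consider the meets of subfamilies of the $u^l$ which are not interior to $B$, and let $\mathbf X_C$ be the vector of values of $X$ at these points. The *strong history* of $C$ is $\mathcal G^*_C=\sigma(X_t:[0,t]\cap C=\emptyset)$.

**Definition 1.1 ($\mathcal C$-Markov property [2]).** The process $X$ is *$\mathcal C$-Markov* if, for every increment $C=[0,v]\setminus B$,
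$$\mathbb P(X_v\in\cdot\mid\mathcal G_C^*)=\mathbb P(X_v\in\cdot\mid \mathbf X_C).$$

For $N=2$ this is the $*$-Markov property [2, Section 3.2].

Given $u<v$, let $I=\{i:u_i<v_i\}$. The *box* $(u,v]$ is the increment $\{t\in[0,v]:t_i>u_i \text{ for } i\in I\}$. For a box, $\mathbf X_C$ lists the values at the $2^{|I|}-1$ vertices of $[u,v]$ other than $v$, and $\mathcal G_C^*=\bigvee_{i\in I}\mathcal F^i_{u_i}$.

A *grid* is a finite product set. For a grid point $t$, let $t^-$ be obtained by lowering each coordinate to the preceding level, when there is one. The strong history of $(t^-,t]$ contains the values at all grid points which precede $t$ lexicographically.

**Definition 1.2 (Ornstein–Uhlenbeck sheet).** Let $(G_t)_{t\in T}$ be measurable groups. For each edge $(u,v)$, let $\pi_{uv}:G_u\to G_v$ be a measurable homomorphism, with $\pi_{uw}=\pi_{vw}\pi_{uv}$ for consecutive parallel edges. If $N\ge3$, we require in addition that the groups be abelian, and that the composition along an increasing path of edges from $u$ to $v$ depend only on $(u,v)$. It is again denoted by $\pi_{uv}$.

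For a process with $Y_t\in G_t$, the increment over an edge is
$$\pi_{uv}(Y_u)^{-1}Y_v\quad\text{in direction }2,\qquad Y_v\,\pi_{uv}(Y_u)^{-1}\quad\text{in the other directions.}$$
We call $Y$ an *Ornstein–Uhlenbeck (OU) sheet* if, for every $i$ and $a<a'$, the family of increments over the edges of direction $i$ from level $a$ to level $a'$ is independent of $\sigma(Y_t:t_i\le a)$.

When the groups are abelian and the compositions do not depend on the path, we set
$$\Delta_{uv}Y=\sum_t(-1)^{\#\{i:\,t_i\ne v_i\}}\pi_{tv}Y_t,$$
the sum running over the vertices of $[u,v]$. For $G_t=\mathbf R^d$ and $\pi_{uv}=\mathrm{id}$, OU sheets are the processes with independent increments. The usual Ornstein–Uhlenbeck sheet corresponds to $\pi_{uv}=e^{-\langle\lambda,v-u\rangle}$.

Section 2 concerns processes with positive densities. Its main result, Theorem 2.7, states that such a process is $\mathcal C$-Markov exactly when it is a recoding of an OU sheet. The only regularity assumed is continuity in probability.

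Section 3 concerns $\mathcal C$-Feller processes, with or without densities. Theorem 3.3 shows that the state space is then a locally compact group and that no recoding is needed. Corollary 3.4 draws the consequences for manifolds, discrete spaces and the real line. Example 3.2 answers the question on transition operators which [2, Section 3.2] records from Khoshnevisan [9].

Both theorems come from one observation. When a rectangle is cut in two, a new vertex appears on its lower side, and the prediction of the upper corner must not depend on the value there. In Section 2 we exploit this by a convexity argument, in the spirit of Blackwell's comparison of experiments [3]. Commutativity for $N\ge3$ is a form of the Eckmann–Hilton argument [6].

## 2. $\mathcal C$-Markov processes with positive densities

In this section $E$ is a Polish space, $X$ is an $E$-valued process which is continuous in probability, and $m_t$ is the law of $X_t$. We assume that $X$ is *positive*: for distinct $t^1,\dots,t^n$, the law of $(X_{t^1},\dots,X_{t^n})$ is equivalent to $m_{t^1}\otimes\dots\otimes m_{t^n}$. An almost sure relation between these variables then holds for almost all values of its arguments under the product measure. In Sections 2.1 and 2.2, $X$ is also $\mathcal C$-Markov.

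We shall use the following fact. If $\mathcal E$ is independent of $\mathcal A$ and $\mathcal D\subset\mathcal E$, then
$$\mathcal E\cap(\mathcal A\vee\mathcal D)=\mathcal D.\tag{2.1}$$
Indeed, $\mathbb E[U\mid\mathcal A\vee\mathcal D]=\mathbb E[U\mid\mathcal D]$ for bounded $\mathcal E$-measurable $U$.

### 2.1. Construction of the increments

We first construct the $\sigma$-field of "$X_v-X_u$", although no subtraction is available.

Let $(A_p,B_p)$, $p\in(0,\infty)^n$, be continuous in probability, with values in a product of two Polish spaces. Let $\mathcal H_p=\sigma(A_r,B_r:r\le p)$, and let $\mathcal A$ be a $\sigma$-field for which all the $A_p$ are measurable. Assume the following.

(i) Any finitely many of the variables $A_p,B_p$ have a joint law equivalent to the product of their laws.

(ii) We have $\mathbb P(B_q\in\cdot\mid\mathcal A)=\mathbb P(B_q\in\cdot\mid A_q)$, and for $p<q$ there is a kernel with
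$$\mathbb P(B_q\in\cdot\mid\mathcal A\vee\mathcal H_p)=K_{pq}(A_p,A_q,B_p;\cdot).$$

For bounded measurable $f$, set
$$M_{pq}f=\int\mathbb P(A_q\in dy)\int K_{pq}(A_p,y,B_p;dw)\,f(y,w).$$
By (i), this variable does not depend on the version of the kernel. Let $\mathcal D_p\subset\sigma(A_p,B_p)$ be generated by all the $M_{pq}f$, $q>p$. Equivalently, it is the smallest $\sigma$-field for which the maps $(\omega,y)\mapsto K_{pq}(A_p,y,B_p;\cdot)$ are jointly measurable, up to null sets. Let $\mathcal D_p^j$ be defined in the same way using only $q=p+\varepsilon e_j$, $\varepsilon>0$.

**Lemma 2.1 (Splitting).** *Under (i) and (ii):*

1. *for every totally ordered set $S$ of indices, $\bigvee_{p\in S}\mathcal D_p$ is independent of $\mathcal A$;*
2. *$\sigma(A_p,B_p)=\sigma(A_p)\vee\mathcal D_p$, and $\mathcal D_p=\mathcal D^j_p$ for every $j$.*

*Proof.* Let $p<r<q$ and $\kappa_r(x,y,z)=\int K_{rq}(x,y,z;dw)f(y,w)$. The tower property gives
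$$\kappa_p(A_p,A_q,B_p)=\int K_{pr}(A_p,A_r,B_p;dw)\,\kappa_r(A_r,A_q,w).$$
By (i) we may replace $A_q$ by almost every $y$ and integrate in $y$. This yields
$$M_{pq}f=\mathbb E[M_{rq}f\mid\mathcal A\vee\mathcal H_p].\tag{2.2}$$

Fix $p<q$ and a finite sum $Z=\sum_kM_{qq_k}f_k$, with $q_k>q$. Let $r$ increase to $q$ along the open segment from $p$ to $q$, and put $Z_r=\sum_kM_{rq_k}f_k$. By (2.2), $Z_r=\mathbb E[Z\mid\mathcal A\vee\mathcal H_r]$. Continuity in probability makes $Z$ measurable for $\bigvee_r\mathcal H_r$. Hence $Z_r\to Z$ boundedly in probability.

By (ii) and Jensen's inequality, there are functions $\psi_r,\psi$ such that
$$\psi_r(A_p,B_p,A_r)=\mathbb E[e^{Z_r}\mid\mathcal A\vee\mathcal H_p]\le\mathbb E[e^{Z}\mid\mathcal A\vee\mathcal H_p]=\psi(A_p,B_p,A_q).$$
The left side does not involve $A_q$. By (i), it is therefore bounded by
$$\psi_*=\operatorname*{ess\,inf}_y\psi(A_p,B_p,y),$$
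the infimum being taken for the law of $A_q$. We also have $\psi_*\le\psi(A_p,B_p,A_q)$ almost surely. Since $\mathbb Ee^{Z_r}\to\mathbb Ee^Z$, it follows that $\psi(A_p,B_p,A_q)=\psi_*$.

Write $e^Z=g(A_q,B_q)$. We have shown that $\int K_{pq}(A_p,y,B_p;dw)g(y,w)$ is essentially constant in $y$, so it equals its average $M_{pq}g$. The variables $e^Z$ are stable under products and generate $\mathcal D_q$. By the monotone class theorem, $\mathbb E[U\mid\mathcal A\vee\mathcal H_p]$ is $\mathcal D_p$-measurable for every bounded $\mathcal D_q$-measurable $U$.

The same argument, conditioning on $\mathcal A$ alone, shows that $\mathbb E[U\mid\mathcal A]$ is constant. Backward induction along $p_1<\dots<p_k$ now proves assertion 1.

For bounded continuous $g$, the variable $g(B_p)$ is the $L^1$ limit of $\mathbb E[g(B_{p+\varepsilon e_j})\mid\mathcal A\vee\mathcal H_p]$ as $\varepsilon\to0$. It is thus measurable for $\mathcal A\vee\mathcal D_p^j$. Since $(A_p,B_p)$ and $\mathcal A$ are conditionally independent given $A_p$,
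$$g(B_p)=\mathbb E[g(B_p)\mid\mathcal A\vee\mathcal D^j_p]=\mathbb E[g(B_p)\mid\sigma(A_p)\vee\mathcal D_p^j].$$
Hence $\sigma(A_p,B_p)=\sigma(A_p)\vee\mathcal D^j_p$. Finally (2.1) gives $\mathcal D_p=\mathcal D_p^j$. ∎

Let $u<v$ be aligned, and let $I$ be the set of coordinates where they differ. We apply the lemma to
$$A_p=X_{(u_I,p)},\qquad B_p=X_{(v_I,p)},\qquad \mathcal A=\sigma(X_t:t_I\le u_I).$$
Assumption (ii) is Definition 1.1 with $k=1$ and $k=2$. We denote by $\mathcal D_{uv}$ the resulting sub-$\sigma$-field of $\sigma(X_u,X_v)$.

Let $K^h_{uv}(x,y,z;\cdot)$ be the law of $X_{v+h}$ given $(X_u,X_{u+h},X_v)=(x,y,z)$. For any one $j\notin I$, the kernels $K_{uv}^{\varepsilon e_j}$, $\varepsilon>0$, generate $\mathcal D_{uv}$.

**Proposition 2.2.**

1. *$\mathcal D_{uv}$ is independent of $X_u$, and $\sigma(X_u,X_v)=\sigma(X_u)\vee\mathcal D_{uv}$.*
2. *The $\sigma$-field generated by all the $\mathcal D_{uv}$, for edges of direction $i$ from level $a$ to level $a'$, is independent of $\mathcal F_a^i$.*
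3. *If $(u,v)$ and $(v,w)$ are edges and $u,w$ are aligned, then*
$$\mathcal D_{uw}=\sigma(X_u,X_w)\cap(\mathcal D_{uv}\vee\mathcal D_{vw}).$$

*Proof.* Assertion 1 is part of Lemma 2.1, and so is assertion 2 when $N=2$.

For $N\ge3$, choose $j\ne i$ and a grid $S$ in the remaining coordinates. Listing the coordinates $i,j$ first, set
$$A_r=(X_{(a,r,q)})_{q\in S},\qquad B_r=(X_{(a',r,q)})_{q\in S},\qquad\mathcal A=\mathcal F^i_a.$$
To check (ii), reveal the components of $B_{r'}$ in lexicographic order. Use the box with upper corner $(a',r',q)$, and with lower corner $(a,r',q^-)$ for the first identity and $(a,r,q^-)$ for the second. The $q$-th marginal of the resulting kernel is the kernel of the single edge indexed by $q$. Thus $\mathcal D_r$ contains the $\sigma$-fields of these edges, and Lemma 2.1 proves assertion 2.

For assertion 3, take $h=\varepsilon e_j$ with $u_j=w_j$. Condition on $(X_u,X_v,X_w,X_{u+h})$, either directly or after also revealing $X_{v+h}$. By positivity, for almost every $y$,
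$$K^h_{uw}(X_u,y,X_w;\cdot)=\int K^h_{uv}(X_u,y,X_v;dy')\,K^h_{vw}(X_v,y',X_w;\cdot).$$
The integrating measure is equivalent to $m_{v+h}$, so the choice of versions is irrelevant. Hence $\mathcal D_{uw}\subset\mathcal D_{uv}\vee\mathcal D_{vw}$. The latter $\sigma$-field is independent of $X_u$ by assertion 2. We conclude by assertion 1 and (2.1). ∎

### 2.2. Symmetries of the increments

Let $\operatorname{Aut}(m)$ be the group of invertible measurable transformations which preserve the measure class of $m$, modulo null sets. It is Polish for the weak topology [8, 17.46].

For each edge $(u,v)$, there are a Borel map $\gamma_{uv}:E\to\operatorname{Aut}(m_v)$ and a generator $D_{uv}$ of $\mathcal D_{uv}$, with law equivalent to $m_v$, such that
$$X_v=\gamma_{uv}(X_u)D_{uv}.\tag{2.3}$$
To see this, choose a real generator $d(X_u,X_v)$ of $\mathcal D_{uv}$, with law $\nu$. By Proposition 2.2, the map $(x,z)\mapsto(x,d(x,z))$ is an isomorphism, modulo null sets, from the law of $(X_u,X_v)$ onto $m_u\otimes\nu$. By positivity, for almost every $x$, the map $d_x=d(x,\cdot)$ is an isomorphism from the class of $m_v$ onto that of $\nu$. Fix one such point $o$ and take $\gamma_{uv}(x)=d_x^{-1}d_o$.

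A *ratio* of the edge $(t,u)$ is a transformation
$$\rho=\gamma_{tu}(a')\gamma_{tu}(a)^{-1}\in\operatorname{Aut}(m_u).$$
"Almost every ratio" refers to $(m_t\otimes m_t)$-almost every $(a,a')$. For the Brownian sheet, $\rho$ is the translation by $a'-a$. Below we also regard $\mathcal D_{uv}$ as a $\sigma$-field on $E^2$, modulo $(m_u\otimes m_v)$-null sets.

**Lemma 2.3.** *Let $(t,u)$ and $(u,v)$ be edges.*

1. *If they are parallel, then*
$$\gamma_{tv}(X_t)^{-1}\gamma_{uv}(X_u)\ \text{ is }\mathcal D_{tu}\text{-measurable}.\tag{2.4}$$
*Moreover, for almost every ratio $\rho$ of $(t,u)$ there is $\hat\rho\in\operatorname{Aut}(m_v)$ such that $F(\rho x,\hat\rho z)=F(x,z)$ a.e. for all $\mathcal D_{uv}$-measurable $F$.*
2. *If they are not parallel, then for almost every ratio $\rho$ of $(t,u)$, the function $F(\rho x,z)$ is $\mathcal D_{uv}$-measurable whenever $F$ is.*

*Proof.* The transformation in (2.4) sends $D_{uv}$ to $D_{tv}$. By Proposition 2.2, $D_{tv}=c(D_{tu},D_{uv})$ for some function $c$, and $D_{uv}$ is independent of $(X_t,X_u)$. The transformation is therefore $c(D_{tu},\cdot)$, which proves (2.4).

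In other words, $\gamma_{uv}(\gamma_{tu}(a)\delta)=\gamma_{tv}(a)c(\delta,\cdot)$ for almost all $(a,\delta)$. With $\hat\rho=\gamma_{tv}(a')\gamma_{tv}(a)^{-1}$, we get $\gamma_{uv}(\rho x)=\hat\rho\,\gamma_{uv}(x)$ for almost every $x$. So $(\rho,\hat\rho)$ preserves the generator $\gamma_{uv}(x)^{-1}z$ of $\mathcal D_{uv}$.

For assertion 2, let $j$ be the direction of $(t,u)$ and $h=\varepsilon e_j$. A rectangle can be read in two ways:
$$K^h_{uv}(x,y,z;\cdot)=K^{v-u}_{u,u+h}(x,z,y;\cdot).$$
For almost every $z$, this is a $\mathcal D_{u,u+h}$-measurable function of $(x,y)$. Assertion 1, applied to $(t,u)$ and $(u,u+h)$, gives
$$K^h_{uv}(\rho x,y,z;\cdot)=K^h_{uv}(x,\hat\rho^{-1}y,z;\cdot)\quad\text{a.e.}$$
The right side is jointly measurable for $\mathcal D_{uv}$ in $(x,z)$ and the Borel $\sigma$-field in $y$. By separability, countably many of these kernels generate $\mathcal D_{uv}$, and the assertion follows. ∎

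**Lemma 2.4 (Transfer).** *Let $\varphi,\psi$ be Borel maps from $E$ to a Polish group $\Gamma$. Let $(t,u)$ and $(u,v)$ be edges, and suppose that $\varphi(X_u)^{-1}\psi(X_v)$ is $\mathcal D_{uv}$-measurable. Then there is a Borel map $\chi:E\to\Gamma$ such that the following holds, for almost every ratio $\rho$ of $(t,u)$.*

1. *If the edges are parallel, $\varphi(\rho x)\varphi(x)^{-1}$ is a.e. constant in $x$, and $\chi(X_t)^{-1}\varphi(X_u)$ is $\mathcal D_{tu}$-measurable.*
2. *Otherwise, $\varphi(x)^{-1}\varphi(\rho x)$ is a.e. constant in $x$, and $\varphi(X_u)\chi(X_t)^{-1}$ is $\mathcal D_{tu}$-measurable.*

*Proof.* In the first case, Lemma 2.3 gives $\varphi(\rho x)\varphi(x)^{-1}=\psi(\hat\rho z)\psi(z)^{-1}$ a.e., so both sides are constant.

In the second case, both $\varphi(x)^{-1}\psi(z)$ and $\varphi(\rho x)^{-1}\psi(z)$ are $\mathcal D_{uv}$-measurable. Hence so is $\varphi(x)^{-1}\varphi(\rho x)$. It is constant because $\mathcal D_{uv}$ is independent of $X_u$.

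Put $\Phi(a,\delta)=\varphi(\gamma_{tu}(a)\delta)$. In the first case, $\Phi(a',\delta)\Phi(a,\delta)^{-1}$ essentially does not depend on $\delta$. Choose a typical $\delta_0$ by Fubini's theorem and set $\chi(a)=\Phi(a,\delta_0)$. Then $\chi(a)^{-1}\Phi(a,\delta)$ essentially does not depend on $a$, as required. The second case is the same with the order of multiplication reversed. ∎

Call $\varphi:E\to\Gamma$ *admissible at $u$* if, for every edge $(t,u)$, there is a Borel map $\chi$ such that
$$\chi(X_t)^{-1}\varphi(X_u)\quad\text{(direction 2)},\qquad \varphi(X_u)\chi(X_t)^{-1}\quad\text{(other directions)}$$
is $\mathcal D_{tu}$-measurable. We call $\chi$ a *pull-back* of $\varphi$.

By Proposition 2.2, a pull-back is unique up to a constant factor, on the right in direction 2 and on the left otherwise. It can be taken of the form $\varphi(\gamma_{tu}(\cdot)\delta_0)$, hence with values in any closed subgroup containing those of $\varphi$. Multiplication by constants preserves admissibility.

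Suppose that $N=2$ or that $\Gamma$ is abelian. Lemma 2.4, applied if necessary to the pointwise inverses, then shows that **every pull-back is again admissible**.

**Lemma 2.5.** *For every $u\in T$, there are a Polish group $\Gamma_u$ and a map $\varphi^u:E\to\Gamma_u$, admissible at $u$, such that $\sigma(\varphi^u(X_u))=\sigma(X_u)$. If $N\ge3$, the group can be chosen abelian.*

*Proof.* Let $\iota_i=(\gamma_{u,u+e_i/n})_{n\ge1}$. By (2.3), $\iota_i(X_u)$ determines the conditional laws of the $X_{u+e_i/n}$ given $X_u$. By continuity in probability it determines $X_u$.

Insert a point in the edge $(u,u+e_i/n)$ and apply (2.4). This shows that each component of $\iota_i$ satisfies the hypothesis of Lemma 2.4 along an edge of direction $i$. Hence $\iota_2$ is admissible, which settles the case $N=2$. Moreover, for almost every ratio $\rho$ of an edge of direction $j$ ending at $u$, there are constants such that, a.e.,
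$$\iota_i(\rho x)=\theta_i(\rho)\,\iota_i(x)\quad(j=i),\qquad \iota_i(\rho x)=\iota_i(x)\,c_i(\rho)\quad(j\ne i).\tag{2.5}$$

Choose $t^n\uparrow u$ in direction $j$, and let $R_j$ be the set of ratios of the edges $(t^n,u)$ which satisfy (2.5) for all $i$. This set acts ergodically. Indeed, if $f$ is invariant under $R_j$, then $f(X_u)$ is $\mathcal D_{t^nu}$-measurable for all $n$. It is thus independent of $\bigvee_{a<u_j}\mathcal F^j_a$. This $\sigma$-field contains $\sigma(X_u)$, so $f$ is a.e. constant.

Now let $N\ge3$, $\rho\in R_1$ and $\rho'\in R_3$. By (2.5),
$$\iota_1(\rho\rho'x)=\theta_1(\rho)\iota_1(x)c_1(\rho')=\iota_1(\rho'\rho x).$$
As $\iota_1$ is essentially injective, $\rho$ and $\rho'$ commute. Applying (2.5) to $\iota_2$ shows that $c_2(\rho)$ and $c_2(\rho')$ commute.

For $j=1,3$, let $H_j$ be the closed group generated by $c_2(R_j)$. These two groups commute with each other, so $\Gamma_u=H_1\cap H_3$ is abelian. The coset $\iota_2(x)H_j$ is invariant under $R_j$, and lies in a Polish quotient space. By ergodicity it is a.e. constant. For a typical $o$, the map $\varphi^u=\iota_2(o)^{-1}\iota_2$ therefore takes almost all its values in $\Gamma_u$. ∎

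### 2.3. The characterization theorem

The next proposition uses neither positivity nor continuity.

**Proposition 2.6.** *Every OU sheet $Y$ is $\mathcal C$-Markov.*

*Proof.* All filtrations here are those of $Y$.

Let $N\ge3$. On a grid, put $\xi_t=\Delta_{t^-t}Y$, with $\xi_t=Y_t$ at the least point. Then $Y_t=\sum_{s\le t}\pi_{st}\xi_s$. For each $i$, the families $\{\xi_t:t_i=a\}$ attached to different levels $a$ are independent, by Definition 1.2. Applying this to $i=1,\dots,N$ in turn shows that all the $\xi_t$ are independent.

Let $C=[0,v]\setminus B$. Take a grid containing $v$, the $u^l$ and any given finite set of points of the strong history. Then
$$Y_v=\sum_{s\in C}\pi_{sv}\xi_s+\sum_{s\in B}\pi_{sv}\xi_s .$$
The first sum is independent of the values at the grid points $t$ with $[0,t]\cap C=\emptyset$. The second is a function of $\mathbf Y_C$, by the inclusion–exclusion formula, in which the meets interior to $B$ cancel [2, Section 2]. This proves the claim.

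Let $N=2$. The property is clear for edges. Let $x,y,z,w$ be the values of $Y$ at $(s,t),(s',t),(s,t'),(s',t')$. Denote by $\alpha,\alpha',\beta,\beta'$ the homomorphisms of the lower, upper, left and right sides, and by $H,H',V,V'$ the corresponding increments. Computing $w$ in two ways gives
$$\xi:=\beta'(H)^{-1}H'=\beta'\alpha(x)\cdot V'\alpha'(V)^{-1}\cdot\alpha'\beta(x)^{-1}.$$

Let $\mathcal I$ be generated by all horizontal increments starting from level $s$, and $\mathcal I_t$ by those of height at most $t$. Composing increments over successive strips shows that $\mathcal I$ is independent of $\mathcal F_s^1$. Also $\mathcal F^1_s\vee\mathcal F^2_t=\mathcal F_s^1\vee\mathcal I_t$.

Since $\xi$ is $\mathcal I$-measurable, $\mathbb E[f(\xi)\mid\mathcal F^1_s\vee\mathcal F^2_t]$ is $\mathcal I_t$-measurable. It thus equals $\mathbb E[f(\xi)\mid\mathcal F_t^2]$, which is a function of $x$ by the second expression for $\xi$. As $x$ is independent of $\mathcal I_t$, it is constant. Hence
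$$w=\beta'\big(y\,\alpha(x)^{-1}\big)\,\xi\,\alpha'(z),\qquad \xi\text{ independent of }\mathcal F^1_s\vee\mathcal F^2_t.\tag{2.6}$$

For a general increment, order the maximal points $u^1,\dots,u^k$ of $B$ from left to right. Reveal successively the values at $(u_1^1,v_2),\dots,(u^k_1,v_2)$ and $v$. Each step uses an edge or a rectangle whose other vertex values are in $\mathbf Y_C$ or already revealed. Its strong history contains $\mathcal G^*_C$ and the revealed values. This gives Definition 1.1. ∎

**Theorem 2.7 (Characterization).** *Let $N\ge2$, and let $X$ be a positive process with values in a Polish space, continuous in probability. Then $X$ is $\mathcal C$-Markov if and only if there is an OU sheet $Y$ such that*
$$\sigma(Y_t)=\sigma(X_t)\qquad\text{for every }t\in T.$$
*The homomorphisms can be chosen continuous. The groups can be chosen Polish and abelian if $N\ge3$, and products of Polish groups, with the product $\sigma$-field, if $N=2$.*

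*Proof.* Sufficiency is Proposition 2.6. Assume that $X$ is $\mathcal C$-Markov. By Proposition 2.2, it suffices to construct the groups, the homomorphisms and $Y$ so that $\sigma(Y_t)=\sigma(X_t)$ and the increment over each edge $(u,v)$ is $\mathcal D_{uv}$-measurable.

*Case $N=2$.* A *staircase from $t$* is a finite, possibly empty, sequence of consecutive edges which starts at $t$ and alternates in direction. Let $\mathbf p$ be a staircase from $t$ to $w$. If it is empty, set $\varphi^{\mathbf p}=\varphi^w$. Otherwise let $\varphi^{\mathbf p}$ be a pull-back, along the first edge, of the map attached to the rest of $\mathbf p$. This is possible since pull-backs are admissible. Set
$$G_t=\prod_{\mathbf p\text{ from }t}\Gamma_{\operatorname{end}(\mathbf p)},\qquad Y_t=(\varphi^{\mathbf p}(X_t))_{\mathbf p}.$$
The empty staircase ensures that $\sigma(Y_t)=\sigma(X_t)$.

Given an edge $(u,v)$ and a staircase $\mathbf p$ from $v$, let $u\mathbf p$ be their concatenation, the first two edges being merged if they are parallel. Define $\pi_{uv}(g)=(g_{u\mathbf p})_{\mathbf p}$. These continuous homomorphisms compose correctly along lines.

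It remains to see that $\varphi^{u\mathbf p}$ is a pull-back of $\varphi^{\mathbf p}$. Without merging, this is the definition. With merging, Proposition 2.2(3) shows that a pull-back of $\varphi^{\mathbf p}$ is also a pull-back along the merged edge. By uniqueness it differs from $\varphi^{u\mathbf p}$ by a constant, on the side which preserves pull-backs.

*Case $N\ge3$.* We write the abelian groups additively. For $t\le w$, pull $\varphi^w$ back to $t$ along an increasing path of edges. We claim that the result $\varphi^w_t$ does not depend on the path, up to a constant.

Any two paths are related by finitely many moves of two kinds: inserting or deleting a point in an edge, and exchanging two sides of a rectangle for the other two. Since $N\ge3$, the endpoints $u<v$ of the modified portion are aligned. Let $\chi,\chi'$ be obtained from the same map $\psi$ at $v$ along the two versions of this portion. By Proposition 2.2(3), both $\psi(X_v)-\chi(X_u)$ and $\psi(X_v)-\chi'(X_u)$ are $\mathcal D_{uv}$-measurable. So $\chi-\chi'$ is constant, and the claim follows.

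Set
$$G_t=\prod_{w\in\mathbf Q^N,\ w\ge t}\Gamma_w,\qquad Y_t=(\varphi^w_t(X_t))_w,$$
and let $\pi_{uv}$ be the coordinate projection. The edge increments have the required measurability.

For rational $w\ge t$, the variable $Y_w-\pi_{tw}Y_t$ is a sum of images of successive edge increments, hence independent of $X_t$. Since $Y_w$ determines $X_w$, the variable $\mathbb E[f(X_w)\mid X_t]$ is $\sigma(Y_t)$-measurable. Letting $w\to t$, for bounded continuous $f$, gives $\sigma(Y_t)=\sigma(X_t)$. ∎

**Corollary 2.8.** *Let $X$ be as in Theorem 2.7 and $\mathcal C$-Markov, with $E$ countable. Then the sets $S_t=\{x:m_t(\{x\})>0\}$ carry group laws for which $X$ itself is an OU sheet.*

*Proof.* Use the notation of Lemma 2.5 at the point $t$, and fix $o\in S_t$. By ergodicity, $R_2$ generates a transitive group of permutations of $S_t$. By (2.5), the map $x\mapsto\iota_2(x)\iota_2(o)^{-1}$ is then a bijection of $S_t$ onto a subgroup, which is abelian if $N\ge3$. Transport its law to $S_t$. The identity map of $S_t$ is admissible, and $R_2$ generates the left translations.

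Let $\pi_{uv}:S_u\to S_v$ be the pull-back of the identity which preserves the neutral element. By Lemma 2.4, $\pi_{uv}(gx)\pi_{uv}(x)^{-1}$ does not depend on $x$, so $\pi_{uv}$ is a homomorphism. Consequently $\pi_{vw}\pi_{uv}$ is a pull-back of $\pi_{vw}$. The composition rules follow from uniqueness, as in the proof of Theorem 2.7. ∎

**Remark 2.9.** Positivity cannot be dropped. If $Z$ is a two-state Markov chain with unequal jump rates, then $X_t=Z_{t_1}$ is $\mathcal C$-Markov. It is not a recoding of an OU sheet, since the rows of its transition matrices would then be permutations of each other.

For $N=2$, the products in Theorem 2.7 are uncountable, and we do not assert that horizontal and vertical homomorphisms commute. On the rational parameters, which determine the law of $X$, rational staircases suffice and the groups are Polish.

## 3. $\mathcal C$-Feller processes

We now drop positivity. Let $E$ be a locally compact separable metric space. Following [2], a *$\mathcal C$-transition system* is a family of kernels $P_C(\mathbf x_C;\cdot)$ such that, for all values of the states and all $A=[0,a]$,
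$$P_C=P_{C\cap A}\,P_{C\setminus A}.\tag{3.1}$$
Here the product integrates over the state at the upper corner of $C\cap A$. A process has this transition system if $\mathbb P(X_v\in\cdot\mid\mathcal G^*_C)=P_C(\mathbf X_C;\cdot)$ for all $C$.

Write $P_{uv}$ for the kernel of the box $(u,v]$. Given $i\in I$, we write its argument as $(x,y,z)$, where:

- $z$ is the value at the top vertex of the lower $i$-face;
- $x$ lists the other values on the lower $i$-face;
- $y$ lists the values on the upper $i$-face, except at $v$.

For an edge, $x$ and $y$ are empty. Let $P_{uv}(x,y)$ be the operator $f\mapsto P_{uv}f(x,y,\cdot)$.

**Definition 3.1.** The system is *Feller on boxes* if, for each $I$ and $i\in I$, the operators $P_{uv}(x,y)$ preserve $C_0(E)$, are strongly continuous in $(u,v,x,y)$, and satisfy $P_{uv}(x,x)\to\mathrm{Id}$ strongly as $v_i\downarrow u_i$.

Every $\mathcal C$-Feller system in the sense of [2, Section 2.4] has this property. That definition first requires $P_Cf$ to be continuous and to vanish at infinity, which gives the assertions about the states. It also requires $P_Cf-P_{C\setminus A}f$ to be uniformly small when $C\cap A$ is thin and the states on its two sides are close. Taking equal states gives continuity in $u_i$, $i\in I$, and, when $C\setminus A=\emptyset$, uniform convergence to the identity. Continuity in the other coordinates follows from this convergence and (3.1). We do not require vanishing at infinity in $(x,y)$, which fails for the Brownian sheet.

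For $j\notin I$ and $h=\varepsilon e_j$, we record the following case of (3.1):
$$P_{u+h,v+h}(y;\cdot)=\int P_{uv}(x;dz)\,P_{u,v+h}(x,y,z;\cdot).\tag{3.2}$$

### 3.1. Thin boxes

**Lemma 3.2.** *Let the system be Feller on boxes. For a box $(u,v]$ and $j\notin I$, there are homeomorphisms $\tau^j_{uv}(x,y)$ of $E$, jointly continuous in $(u,v,x,y)$, with the following properties. As $h=\varepsilon e_j\to0$,*
$$P_{u,v+h}(x,y)f\to f\circ\tau^j_{uv}(x,y)\quad\text{in }C_0(E),$$
*locally uniformly in $(x,y)$. Moreover, for all values of the variables,*
$$\tau^j_{uv}(y,y')\,\tau^j_{uv}(x,y)=\tau^j_{uv}(x,y'),\tag{3.3}$$
$$P_{u,v+h}(x,y,z;\cdot)=\tau^j_{u+h,v+h}(\tilde y,y)_*\,P_{u,v+h}\big(\tilde x,\tilde y,\tau^j_{uv}(x,\tilde x)z;\cdot\big).\tag{3.4}$$

Here $\operatorname{Homeo}(E)$ carries the strong topology of its action on $C_0(E)$. It is a metrizable topological group which acts continuously on $E$.

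*Proof.* Fix all coordinates except the $j$-th, and let $K_{rr'}(x,y)$ be the operator of the box between the levels $r<r'$. By (3.1),
$$K_{rr''}(x,y')=K_{rr'}(x,y)K_{r'r''}(y,y')\qquad\text{for every }y.$$
For $g=K_{rr''}(y,y')f$, it follows that
$$\|K_{rr'}(x,y)g-K_{rr''}(x,y')f\|\le\|K_{rr''}(y,y')f-K_{r'r''}(y,y')f\|\to0$$
as $r'\downarrow r$. Such functions $g$ are dense, as one sees by taking $y'=y$ and $r''\downarrow r$. So $K_{rr'}(x,y)$ has a strong limit $M_r(x,y)$, and
$$K_{rr''}(x,y')=M_r(x,y)K_{rr''}(y,y'),\qquad K_{r_0r}(x_0,y)=K_{r_0r}(x_0,x)M_r(x,y).$$

Letting $r''\downarrow r$ gives $M_r(x,y)M_r(y,y')=M_r(x,y')$, and we have $M_r(x,x)=\mathrm{Id}$. Thus $M_r(x,y)$ is a positive contraction whose inverse is a positive contraction. By the Banach–Stone theorem it is the composition with a homeomorphism. This proves (3.3) and (3.4).

Next,
$$\|M_r(x,y)f-K_{rr''}(x,y)f\|\le\|f-K_{rr''}(y,y)f\|.$$
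By a suitable choice of $r''$, the right side is small throughout a neighbourhood of any given value of the parameters. Hence $M$ is jointly strongly continuous. Local uniformity of the convergence follows from (3.4) with $\tilde x=\tilde y$ fixed. ∎

### 3.2. The state space is a group

**Theorem 3.3 (Structure of $\mathcal C$-Feller systems).** *Let $N\ge2$, and consider a $\mathcal C$-transition system on $E$ which is Feller on boxes. Then there are topological group structures $G_t$ on $E$, abelian if $N\ge3$, and homomorphisms $\pi_{uv}$, for which every process with this transition system is an OU sheet. The group laws and the homomorphisms depend continuously on the parameters, with $\pi_{tt}=\mathrm{id}$.*

*Proof.* Fix a point $o\in E$, which will be the neutral element.

*Step 1: the maps $\tau$ on edges.* Let $(u,v)$ be an edge, and let $j,k$ be two other directions. Take $h=\varepsilon e_j$ and $h'=\varepsilon'e_k$. Cut the increment $[0,v+h+h']\setminus([0,u+h+h']\cup[0,v])$ by $[0,v+h]$, and then instead by $[0,v+h']$. Equation (3.1) gives
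$$P_{u,v+h}(x,y)\,P_{u+h,v+h+h'}(y,y)=P_{u,v+h'}(x,y)\,P_{u+h',v+h+h'}(y,y).$$
Letting $\varepsilon\to0$ and then $\varepsilon'\to0$ gives $\tau^j_{uv}=\tau^k_{uv}$. We drop the superscript for edges. Letting $h\to0$ in (3.2) gives
$$P_{uv}(y;\cdot)=\tau_{uv}(x,y)_*P_{uv}(x;\cdot).\tag{3.5}$$

Let $(u,v),(v,w)$ be edges with $u_j=w_j$. Cut $[0,w+h]\setminus([0,u+h]\cup[0,w])$ by $[0,v+h]$, and let $h\to0$. The kernel of this increment converges to the one given by the map
$$\tau_{uw}(x,y):=\tau_{vw}\big(z,\tau_{uv}(x,y)z\big).\tag{3.6}$$
This map therefore depends neither on $z$ nor on the intermediate point $v$. For parallel edges, the notation agrees with the earlier one.

*Step 2: a group law for each direction.* Fix $i$ and define
$$\iota_v(z)=\big(\tau_{v,v+e_i/n}(o,z)\big)_{n\ge1}\in\operatorname{Homeo}(E)^{\mathbf N}.$$
By (3.5), $\iota_v(z)$ determines the measures $P_{v,v+e_i/n}(z;\cdot)$, which tend to $\delta_z$. So $\iota_v$ is injective.

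Suppose that $v_k\to v$ and that $\iota_{v_k}(z_k)$ converges. For strictly positive $f\in C_0(E)$, (3.5) shows that $P_{v_k,v_k+e_i}f(z_k)$ has a positive limit. No subsequence of $(z_k)$ can therefore tend to infinity. Hence $(v,z)\mapsto(v,\iota_v(z))$ is a closed embedding.

For an edge $(u,v)$ of direction $i$, (3.3) and (3.6) give
$$\iota_v\big(\tau_{uv}(x,y)z\big)=\big(\tau_{u,v+e_i/n}(x,y)\big)_n\;\iota_v(z).\tag{3.7}$$
As $(u,v)\to(t,t)$, the right side tends to $\iota_t(y)\iota_t(x)^{-1}\iota_t(z)$. The closed set $\iota_t(E)$ is thus stable under this operation. It contains the identity $\iota_t(o)$, so it is a subgroup.

Let $G^i_t$ be the corresponding topological group structure on $E$. By (3.7) and the embedding property, $\tau_{uv}(x,y)z$ extends jointly continuously to $u=v$, with value $yx^{-1}z$.

Letting $u\uparrow v$ in (3.6) gives $\tau_{vw}(o,y)=\tau_{vw}(z,yz)$. With (3.3), this says that $y\mapsto\tau_{vw}(o,y)$ is a homomorphism. By (3.7), each $\tau_{uv}(x,y)$ is a left translation of $G^i_v$. Therefore
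$$\tau_{uv}(x,y)z=\pi_{uv}(yx^{-1})\,z\tag{3.8}$$
for a homomorphism $\pi_{uv}:G^i_u\to G^i_v$. It has the stated continuity. By (3.6), $\pi_{uw}=\pi_{vw}\pi_{uv}$ along lines.

*Step 3: comparison of the directions.* Consider a rectangle with directions $i$ and $j$. Let $(u,t)$ be its lower side of direction $j$, carrying the values $(x,y)$. Let $(t,v)$ be the following side, of direction $i$, and $z$ the value at the remaining corner. By (3.4),
$$P_{uv}(x,y,z;\cdot)=\tau_{tv}(o,y)_*P_{uv}(x,o,z;\cdot).$$
Let $v\downarrow t$. Writing $\cdot_i$ for the law of $G^i_t$, we obtain
$$\tau_{ut}(x,z)y=y\cdot_i\tau_{ut}(x,z)o.$$
Now take $x=o$ and let $u\uparrow t$. This gives
$$z\cdot_jy=y\cdot_iz\qquad(i\ne j).$$
Any two directions thus give opposite laws. We set $G_t=G_t^2$.

If $N\ge3$, three pairwise opposite laws coincide and are commutative. In that case (3.6) and (3.8) show that the two compositions of homomorphisms around any rectangle agree. The compositions are therefore independent of the path.

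In all cases, (3.5) and (3.8) show that the increment over a single edge $(u,v)$ of direction $i$ is independent of $\mathcal F^i_{u_i}$.

*Step 4: the kernels for $N=2$.* Use the notation of (2.6), and let $\xi$ have law $\mu=P_{uv}(o,o,o;\cdot)$. Apply (3.4) in the two directions, in either order. This shows that $P_{uv}(x,y,z;\cdot)$ is the law of each of the variables
$$\beta'\big(y\,\alpha(x)^{-1}\big)\,\xi\,\alpha'(z)\qquad\text{and}\qquad\beta'(y)\,\xi\,\alpha'\big(\beta(x)^{-1}z\big).\tag{3.9}$$
So $\beta'(H)^{-1}H'$ and $V'\alpha'(V)^{-1}$ are each independent of the strong history of the rectangle. By induction, any finite family of parallel increments across a strip is independent of the half-plane preceding the strip. This is Definition 1.2.

*Step 5: the kernels for $N\ge3$.* We use the following observation. Consider a box and two distinct directions $j,k\in I$. Let $x,x'$ be assignments of values to the vertices other than $v$. One can pass from $x$ to $x'$ in two moves, the first preserving $\Delta$ on the lower $j$-face and the second preserving $\Delta$ on the lower $k$-face. For the intermediate assignment, adjust $x'$ at the top vertex of the lower $j$-face, which does not belong to the lower $k$-face.

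We claim that $w=\tau^i_{uv}(x,y)z$ is the solution of
$$\Delta_{uv}(y,w)=\Delta_{uv}(x,z).\tag{3.10}$$
For edges this is (3.8). We proceed by induction on $|I|\geq 2$. Suppose first that $x$ and $y$ have the same $\Delta$ on the lower $j$-face. Thicken this face in direction $i$, apply (3.2) with $h=(v_j-u_j)e_j$, and let the thickness tend to zero. By the induction hypothesis, the integrated variable converges to the value prescribed by $y$. Hence $w$ is the image of $z$ under the map $\tau^i$ of the upper $j$-face. By induction again, $\Delta$ is preserved on that face too, and so on the whole box. The observation and (3.3) give (3.10) in general.

Finally, consider the law of $\Delta_{uv}X$ under the kernel $P_{uv}$, where $|I|\ge2$. Let $i\in I$. Equations (3.10) and (3.4), with $\tilde x=\tilde y=0$, show that this law depends on the data only through the value of $\Delta$ on the lower $i$-face. This holds for every $i\in I$, so the law is constant by the observation.

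Thus $\Delta_{uv}X$ is independent of the strong history, for every box. On a grid, the variables $\xi_t$ of Proposition 2.6 are then independent, by lexicographic induction. The edge increments between consecutive levels $a<a'$ of direction $i$ are functions of $\{\xi_t:t_i=a'\}$. The values $X_t$ with $t_i\le a$ are functions of the other $\xi_t$. This gives Definition 1.2. ∎

### 3.3. Applications and examples

**Corollary 3.4.** *Assume the hypotheses of Theorem 3.3, and let $X$ have the given transition system.*

1. *If $E$ is discrete, the group law does not depend on $t$ and $\pi_{uv}=\mathrm{id}$. For $N=2$, the kernel of a rectangle is the law of $\xi\,yx^{-1}z$, where the law of $\xi$ is invariant under conjugation.*
2. *If $E$ is a topological manifold, the $G_t$ are Lie groups and the $\pi_{uv}$ are isomorphisms. If moreover $E$ is connected and $N\ge3$, then $E$ is homeomorphic to some $\mathbf R^a\times(\mathbf R/\mathbf Z)^b$.*
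3. *If $E=\mathbf R$, there are homeomorphisms $h_t$ of $\mathbf R$, jointly continuous in $(t,x)$, such that $h_t(X_t)$ has independent increments. If $X$ has continuous paths, these increments are Gaussian.*

*Proof.* Assertion 1 follows from continuity in the parameters and (3.9).

For assertion 2, a locally Euclidean topological group is a Lie group, by the theorem of Gleason, Montgomery and Zippin [12]. Let $u,v$ be close points of a fixed compact segment. Then $\pi_{uv}$ is uniformly close to the identity on a coordinate ball around $o$. By Brouwer's theorem its image has non-empty interior. Being a homomorphism of Lie groups of the same dimension, it is a covering between the identity components.

It is also homotopic to the identity, through the maps $\pi_{uv'}$ with $u\le v'\le v$. So it is bijective on components and on fundamental groups, and is an isomorphism. Composition extends this to all edges. The last statement is the classification of connected abelian Lie groups.

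For assertion 3, each $G_t$ is isomorphic to $(\mathbf R,+)$. When $N=2$, (3.9) shows that $\mu$ is invariant under translation by $\beta'\alpha(x)-\alpha'\beta(x)$, so this quantity vanishes. The compositions are therefore independent of the path for every $N$.

Fix $t^0$, identify $G_{t^0}$ with $(\mathbf R,+)$, and set $h_t=\pi_{t^0w}^{-1}\pi_{tw}$ for any $w\ge t\vee t^0$. Then $h_v\pi_{uv}=h_u$. The box increments of $h_t(X_t)$ are thus the variables $h_v(\Delta_{uv}X)$, each independent of its strong history. If the paths are continuous, a box increment, as a function of one upper coordinate, is a continuous process with independent increments started at zero. It is therefore Gaussian. ∎

**Example 3.1 (Non-abelian sheets).** Let $G$ be a locally compact second countable group. Let $(\mu_a)_{a\ge0}$ be a weakly continuous convolution semigroup of conjugation-invariant laws, with $\mu_0=\delta_e$. For $N=2$, order the maximal points of $B$ from left to right, and let $P_C$ be the law of
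$$\xi\;x_{u^k}\,x_{u^{k}\wedge u^{k-1}}^{-1}\,x_{u^{k-1}}\cdots x_{u^2\wedge u^1}^{-1}\,x_{u^1},\qquad\xi\sim\mu_{\operatorname{area}(C)}.$$
In (3.1) the words telescope, and conjugation invariance moves the two random factors together. We obtain a system which is Feller on boxes. For the heat semigroup of a compact Lie group, this is the Brownian sheet familiar from planar Yang–Mills theory; see [11].

Among the spheres $S^d$ with $d\ge1$, only $S^1$ and $S^3$ are Lie groups. Hence $S^3$ carries a system which is Feller on boxes with two parameters but not with three, and $S^2$ carries none with $N\ge2$.

**Remark 3.5.** Product processes $(Z^1_s,Z^2_t)$ exist on any product space, and are stated to be $\mathcal C$-Feller in [2, Section 2.5]. This does not conflict with Theorem 3.3, because their kernels do not in fact satisfy the thin-increment condition. For $y=x$, the rectangle kernel is the Dirac mass at $(x^1,z^2)$, whereas that condition requires convergence to $\delta_z$.

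**Example 3.2 (Transition operators do not determine the law).** A multiparameter Markov process in the sense of [9] is right-continuous, is adapted to a commuting filtration, and satisfies $\mathbb E_x[f(X_{s+t})\mid\mathcal F_s]=\mathcal T_tf(X_s)$. It is asked in [2, Section 3.2] whether the operators $\mathcal T_t$ determine the law. The results above suggest a counterexample, since these operators need not reveal the group.

Give $E=\{0,1,2,3\}$ the law of either $\mathbf Z/4\mathbf Z$ or $(\mathbf Z/2\mathbf Z)^2$, with neutral element $0$. Let $A,B$ be independent chains, started at $0$, which are resampled uniformly at rate $1$. Under $\mathbb P_x$, set
$$X_{(s,t)}=A_s+x+B_t .$$
The filtration $\sigma(A_r:r\le s)\vee\sigma(B_r:r\le t)$ is commuting. For both groups, $X$ is a multiparameter Feller process with
$$\mathcal T_{(s,t)}f(x)=e^{-(s+t)}f(x)+\big(1-e^{-(s+t)}\big)\,\tfrac14\sum_{y\in E}f(y).$$
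Consider the event, of positive probability, that the three lower corners of a given rectangle carry $(x,y,z)=(0,1,1)$. The upper corner then equals $2$ for the first group and $0$ for the second. The two laws are different.

Finally, choose the group by an independent fair coin, included in the filtration. The result is again a multiparameter Feller process with the same operators. The three lower corners of a rectangle are independent of the coin, but an earlier rectangle reveals it with positive probability. This process is therefore not $\mathcal C$-Markov.
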